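\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\def\C{\mathbb C}
\def\Ch{\widehat{\mathbb C}}
\def\J{\mathcal J_f}
\def\Jh{\widehat{\mathcal J}_f}
\def\E{\mathcal E_f}
\def\Lt{\mathcal L}
\def\Ph{P_{\rm hyp}}
\def\dH{{\rm dim}_H}
\def\ep{\varepsilon}
\newtheorem{la}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{que}{Question}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\title{The Bowen Formula for Arbitrary Meromorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove a Bowen formula for every transcendental meromorphic function, with no hypothesis on its singular values: the Hausdorff dimension of the radial Julia set is the minimum of the Poincar\'e exponent over the base points in the Julia set. The pressure satisfies a corresponding formula. The full preimage sums can be used if there is a logarithmic singularity over each exceptional value in the Julia set; otherwise the preimages near the exceptional values are left out. Three examples show that these qualifications cannot be removed. With the full sums the formula can fail at every base point, both for entire functions and in the Eremenko--Lyubich class, and the points of the Julia set at which the minimum is attained can form a set of dimension zero.
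\end{abstract}
\maketitle

\section{Introduction}

Let $f(z)$ be a transcendental meromorphic function on $\C$, possibly entire. We write $\mathcal F_f$ for its Fatou set and put $\Jh=\Ch\setminus\mathcal F_f$ and $\J=\Jh\setminus\{\infty\}$; see \cite{Ber} for the basic theory. The closure in $\C$ of the set of finite critical and asymptotic values is denoted by ${\rm sing}(f^{-1})$, and the closure of the union of the forward orbits of its points by $\mathcal P(f)$. The classes $\mathcal S$ and $\mathcal B$ consist of the functions for which ${\rm sing}(f^{-1})$ is finite and bounded, respectively.

A point of $\Ch$ is called exceptional if its backward orbit is finite. The set $\E$ of exceptional values has at most two points, is backward invariant, and consists of asymptotic values by Iversen's theorem. The radial Julia set $\J^r$ consists of the points $z\in\J$ with an infinite sequence of iterates for which, for some $\delta>0$ and infinitely many $n$, the spherical disk of radius $\delta$ about $f^n(z)$ pulls back univalently along the orbit of $z$.

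Let $f^\times(z)=|f'(z)|(1+|z|^2)/(1+|f(z)|^2)$ be the derivative in the sphere metric. For $t>0$ and $\varphi\geq0$ set
$$\Lt_t^n(\varphi)(a)=\sum_{f^n(z)=a}\frac{\varphi(z)}{((f^n)^\times(z))^t},$$
where a critical point with $\varphi(z)>0$ contributes $+\infty$. For an open set $U\subset\Ch$ with indicator function $1_U$, the pressure and the Poincar\'e exponent at the base point $a$ are
$$P_a(f,t,U)=\limsup_{n\to\infty}\frac1n\log\Lt_t^n(1_U)(a),\qquad s_a(f,U)=\inf\{t>0:P_a(f,t,U)\leq0\}.$$
When $U=\Ch$ we write $P_a(f,t)$ and $s_a(f)$. The Bowen formula is the equality
\begin{equation}\label{1.1}\dH(\J^r)=s_a(f).\end{equation}

Refining a result of Stallard \cite{St}, Zheng \cite[Theorem 3.3]{Zh} proved (\ref{1.1}) for all $a\in\J$ when $f$ is hyperbolic on the complex plane, that is, when $\mathcal P(f)\cap\Jh=\emptyset$. The most general results known to us are due to Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ}. They proved (\ref{1.1}) in two cases:

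(A) $f\in\mathcal S$, and $a$ lies outside a set of Hausdorff dimension zero;

(B) $f\in\mathcal B$, all singularities over exceptional values in $\J$ are logarithmic, $\J\not\subset\mathcal P(f)$, and $a\in\J\setminus\mathcal P(f)$.

\noindent Their work builds on that of Przytycki \cite{Pr} and Przytycki, Rivera-Letelier and Smirnov \cite{PRS} for rational functions. In both cases one has disks about $a$ on which all branches of $f^{-n}$ are defined. For a general function there is no such disk, since ${\rm sing}(f^{-1})$ may be the whole plane. To state a result which covers every function we use the following definition.

\begin{defin}\label{def1.1} (1) $f$ is of logarithmic type if $f^{-1}$ has at least one logarithmic singularity over each point of $\E\cap\Jh$.

(2) An open set $U\subset\Ch$ which meets $\J$ is admissible if $\overline U\cap\Jh\cap\E=\emptyset$ or if $f$ is of logarithmic type.\end{defin}

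Every function has admissible sets, for instance small disks about non-exceptional points of $\J$. Every function without exceptional values is of logarithmic type. So are the functions in (A) and (B) and the functions hyperbolic on the complex plane, because a function in $\mathcal B$ with finitely many poles has a logarithmic singularity over $\infty$.

This paper has two purposes. The first is to prove that, for every transcendental meromorphic function and every admissible $U$,
\begin{equation}\label{1.2}\dH(\J^r)=\min_{a\in\J\setminus\E}s_a(f,U).\end{equation}
The minimum is attained on a dense subset of $\J$ which contains $\J\setminus\mathcal P(f)$, and the analogous statement holds for the pressure (Theorem \ref{thm2.2}). In particular, (\ref{1.1}) holds on a dense subset of $\J$ for every function of logarithmic type. This contains Zheng's formula and case (B), and it needs neither $f\in\mathcal B$ nor $\J\not\subset\mathcal P(f)$. For $f\in\mathcal S$, case (A) gives more base points than our theorem does.

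The second purpose is to decide whether the stronger statement that one would hope for is true, namely that (\ref{1.1}) holds for every function at typical points, as in (A). It is false in both respects. We construct an entire function which is expanding in the Euclidean metric (Theorem \ref{thm3.1}) and a function in $\mathcal B$ with $\J\not\subset\mathcal P(f)$ (Theorem \ref{thm3.2}) for which (\ref{1.1}) fails at every non-exceptional point. We also construct a function in $\mathcal B$ with $\E\cap\Jh=\emptyset$ such that $s_a(f,U)=\infty$ for all $a\in\J$ outside a set of dimension zero (Theorem \ref{thm3.3}). Thus neither the set $U$ nor the minimum can be dropped from (\ref{1.2}), even in $\mathcal B$.

Finally we fix some notation. $B(a,r)$ and $\overline B(a,r)$ are the open and closed Euclidean disks, and $d_\infty$ is the sphere distance. The letters $C$ and $c$ denote positive constants which may change from line to line. We often use that $(f^n)^\times(z)$ and $|(f^n)'(z)|$ are comparable when $z$ and $f^n(z)$ lie in a fixed bounded set.

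\section{Pressure and Dimension of the Radial Julia Set}

By a hyperbolic set we mean a non-empty compact set $X\subset\C\setminus\E$ such that $f(X)\subset X$ and $|(f^m)'|>1$ on $X$ for some $m$. It lies in $\J$, and there are $\rho>0$, $C_0\geq1$ and $\lambda>1$ with the following properties. The closed $\rho$-neighborhood of $X$ misses $\E$, and for $x\in X$ and $n\geq0$ the branch $h_{x,n}$ of $f^{-n}$ sending $f^n(x)$ to $x$ satisfies
\begin{equation}\label{2.1}|h_{x,n}'|\leq C_0\lambda^{-n}\quad\text{on }B(f^n(x),\rho).\end{equation}
Let $P(X,t)$ be the topological pressure of $f|_X$ for the potential $-t\log|f'|$, and set $\Ph(f,t)=\sup_XP(X,t)\in(-\infty,+\infty]$. We need two known results.

\begin{thm}\label{thm2.1} (1) For a hyperbolic set $X$, $P(X,t)\leq0$ if and only if $t\geq\dH(X)$.

(2) $\dH(\J^r)=\sup_X\dH(X)>0$, where $X$ runs over the hyperbolic sets.\end{thm}

For (1) see \cite[Theorem 2.4]{Cl}. Statement (2) is due to Rempe \cite{Re}, and the positivity to Stallard. The sets constructed in \cite{Re} are forward orbits of limit sets of iterated function systems with at least two branches, so they contain no exceptional value. It follows that
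\begin{equation}\label{2.2}\Ph(f,t)\leq0\iff t\geq\dH(\J^r).\end{equation}
Our main result is the following.

\begin{thm}\label{thm2.2} Let $f$ be a transcendental meromorphic function and let $U$ be admissible.

(1) For every $t>0$ and every $a\in\Ch\setminus\E$,
$$\liminf_{n\to\infty}\frac1n\log\Lt_t^n(1_U)(a)\geq\Ph(f,t).$$

(2) For every $t>0$ there is a dense set of points $a\in\J\setminus\E$ such that
$$\Lt_t^n(1_U)(a)\leq C_a\,e^{n\Ph(f,t)}\quad\text{for all }n\geq1.$$
Hence $\min_{a\in\J\setminus\E}P_a(f,t,U)=\Ph(f,t)$.

(3) Formula (\ref{1.2}) holds, and the minimum is attained on a dense subset of $\J$.

(4) If $a\in\J\setminus\mathcal P(f)$, then $P_a(f,t,U)=\Ph(f,t)$ for all $t>0$, and $s_a(f,U)=\dH(\J^r)$.

If $f$ is of logarithmic type, one may take $U=\Ch$.\end{thm}

The theorem follows from six lemmas. The main steps are Lemma \ref{lem2.3}, which pulls back small disks along bounded backward orbits whatever the singular set is, and Lemma \ref{lem2.5}, a compactness argument in the spirit of the Collatz--Wielandt formula for positive matrices. The use of safe points in Lemma \ref{lem2.4} comes from \cite{Pr,PRS}. Versions of Lemmas \ref{lem2.1} and \ref{lem2.6} occur in \cite{BKZ}, and a lower bound like Lemma \ref{lem2.2} is proved for entire functions in \cite{DR}. We fix $t>0$ and write $P=\Ph(f,t)$.

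\begin{la}\label{lem2.1} Let $V$ be an open set meeting $\J$ and let $A\subset\Ch\setminus\E$ be compact. For all large $m$ there is a compact set $A^*\subset V$ on which $f^m$ is defined and such that $A\subset f^m(A^*)$. In particular, $(f^m)^\times$ is bounded on $A^*$.\end{la}

{\bf Proof.}\ Take a repelling periodic point in $V$, of period $q$, and a disk $V_0\subset V$ about it with $V_0\subset f^q(V_0)$. By the theorems of Montel and Picard, $\bigcup_kf^{kq}(V_0)$ omits at most two points. If $a\notin\E$, then $f^{-n}(a)$ is infinite for all large $n$, by Picard's theorem. Hence for each $0\leq r<q$ the increasing open sets $f^{kq+r}(V_0)$ cover $A$. So $A\subset f^m(V_0)$ for all large $m$. Since $f^m$ is open and $A$ is compact, $A^*$ exists.\qed

\begin{la}\label{lem2.2} Statement (1) of Theorem \ref{thm2.2} holds for every open set $U$ meeting $\J$.\end{la}

{\bf Proof.}\ Let $X$ be hyperbolic and $0<\eta<\rho$. By Lemma \ref{lem2.1} there are $m$ and a finite set $B\subset f^{-m}(a)$ such that each point of $X$ is within $\eta/(4C_0)$ of $B$. Let $F\subset X$ be $(n,\eta)$-separated. For $x\in F$ choose $b\in B$ within $\eta/(4C_0)$ of $f^n(x)$ and put $z=h_{x,n}(b)$. By (\ref{2.1}), $|f^j(z)-f^j(x)|\leq\eta/4$ for $0\leq j\leq n$, so different points $x$ give different points $z$. By the Koebe theorem, $|(f^n)'(z)|\leq C|(f^n)'(x)|$.

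Apply Lemma \ref{lem2.1} to $U$ and the closed $\rho$-neighborhood of $X$. Each $z$ then has a preimage in $U$ under a fixed iterate $f^{m'}$, at which $(f^{m'})^\times\leq C$. Therefore
$$\Lt_t^{m+n+m'}(1_U)(a)\geq c\sum_{x\in F}|(f^n)'(x)|^{-t},$$
with $c$ independent of $n$ and $F$. Taking the supremum over $F$, and letting $n\to\infty$ and then $\eta\to0$, we get the lower bound $P(X,t)$.\qed

\medskip
A point $a\in\C$ is called safe if for every critical point $\omega$ and every $\ep>0$ there is $\kappa>0$ such that
\begin{equation}\label{2.3}|a-f^j(\omega)|\geq\kappa e^{-\ep j}\end{equation}
for all $j\geq1$ for which $f^j(\omega)$ is defined. A point which is not safe lies on a critical orbit, or lies in infinitely many of the disks $B(f^j(\omega),e^{-j/k})$ for some $\omega$ and $k\in\mathbb N$. As there are only countably many critical points, these points form a set of Hausdorff dimension zero.

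For a compact set $K\subset\J$, a $K$-orbit of $a$ of length $n$ is a sequence $z_0=a,z_1,\dots,z_n$ with $z_j\in K$ and $f(z_j)=z_{j-1}$ for $1\leq j\leq n$. There are finitely many of each length. We put
$$Z_n(K,a)=\sum((f^n)^\times(z_n))^{-t},$$
summing over these orbits, with $Z_0=1$ and $Z_n=0$ for $n<0$.

\begin{la}\label{lem2.3} Let $K\subset\J$ be compact and let $a\in K$ be safe. For every sufficiently small $\delta>0$ and every $\ep>0$ there is $c_\ep>0$ with the following property. For every $K$-orbit $z_0,\dots,z_n$ of $a$, the branch of $f^{-n}$ sending $a$ to $z_n$ is defined on $B(a,c_\ep e^{-\ep n})$ and maps this disk into $B(z_n,\delta)$.\end{la}

{\bf Proof.}\ Since $K$ is compact and $f$ is not constant, the following holds for small $\delta$: if $z$ and $f(z)$ are in $K$, then the component of $f^{-1}(B(f(z),\delta))$ containing $z$ lies in $B(z,1)$. Let $\Gamma$ be the finite set of critical points within distance $1$ of $K$, and let $\kappa$ satisfy (\ref{2.3}) for all $\omega\in\Gamma$.

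None of $z_1,\dots,z_n$ is critical, so the branch $g_j$ of $f^{-j}$ with $g_j(a)=z_j$ exists near $a$. Let $r_j>0$ be the largest $r\leq\delta$ such that, for every $i\leq j$, $g_i$ is defined on $B(a,r)$ and maps it into $B(z_i,\delta)$. Thus $r_0=\delta$. Choose $j\in\{0,\dots,n\}$ which minimizes $r_je^{\ep j}$. It suffices to bound this minimum from below independently of the orbit, and we may assume that it is less than $\min\{\delta,\kappa e^{-\ep}\}$. Then $j\geq1$, and $r=e^\ep r_j$ satisfies
$$r\leq r_{j-1},\qquad r<\kappa e^{-\ep j}.$$

The domain $W=g_{j-1}(B(a,r))$ is simply connected and lies in $B(z_{j-1},\delta)$. The component $W'$ of $f^{-1}(W)$ containing $z_j$ lies in $B(z_j,1)$, so $f:W'\to W$ is proper. A critical point $\omega\in W'$ would belong to $\Gamma$ and satisfy $|f^j(\omega)-a|<r$, contrary to (\ref{2.3}). Hence $g_j$ is defined and univalent on $B(a,r)$.

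Since $r_j<r_{j-1}$, the maximality of $r_j$ gives a point $x$ with $|x-a|=r_j$ and $|g_j(x)-z_j|\geq\delta$. The Koebe growth estimate on $B(a,r)$ yields $r_j|g_j'(a)|\geq\delta(1-e^{-\ep})^2$. By the Koebe quarter theorem,
\begin{equation}\label{2.4}f^j(B(z_j,\sigma))\subset B(a,\delta),\qquad\sigma=\tfrac14\delta(1-e^{-\ep})^2.\end{equation}
Cover $K$ by finitely many disks of radius $\sigma/2$ centered on $K$, and apply Lemma \ref{lem2.1} to each of them and to a non-exceptional point outside $B(a,\delta)$. This shows that (\ref{2.4}) forces $j\leq j_0$, where $j_0$ does not depend on the orbit. There are only finitely many $K$-orbits of $a$ of length at most $j_0$, so $r_j$ is bounded below.\qed

\begin{la}\label{lem2.4} Every open set $V$ meeting $\J$ contains a point $a\in\J$ such that
$$\limsup_{n\to\infty}\frac1n\log Z_n(K,a)\leq P$$
for every compact set $K\subset\J\setminus\E$.\end{la}

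{\bf Proof.}\ We may assume $P<\infty$. Take a hyperbolic set $Y_0$ of positive dimension. By Lemma \ref{lem2.1}, $V\cap f^{-k}(Y_0)$ has positive dimension for some $k$. Hence it contains a safe point $a$ which is neither exceptional nor a critical point of $f^k$. Then $Y=Y_0\cup\{a,\dots,f^{k-1}(a)\}$ is hyperbolic. Let $\rho,C_0,\lambda$ be its constants and put $\Lambda=\max_Y|f'|>1$.

Cover $Y$ by finitely many disks $B(y_i,\rho/8)$ with $y_i\in Y$. By Lemma \ref{lem2.1} there are $m$ and a compact set $K^*\subset\J$, with $f^m(K^*)\subset K$, such that each point of $K$ has a preimage under $f^m$ in each set $K^*\cap B(y_i,\rho/8)$. Fix $\ep>0$ and apply Lemma \ref{lem2.3}, with $\delta\leq\rho/4$, to
$$K_1=Y\cup K\cup K^*\cup f(K^*)\cup\dots\cup f^{m-1}(K^*).$$

Given $n$, let $l\geq0$ be the least integer with $C_0\rho\lambda^{-l}\leq c_\ep e^{-\ep(n+m)}$, so that $l=\ep n/\log\lambda+O(1)$. Put $y=f^l(a)$. Each $K$-orbit $z_0,\dots,z_n$ of $a$ extends to a $K_1$-orbit of length $n+m$ with $z_{n+m}\in K^*\cap B(y,\rho/4)$; choose one such extension. Let $g$ be the corresponding branch of $f^{-(n+m)}$. By (\ref{2.1}) and Lemma \ref{lem2.3}, $G=g\circ h_{a,l}$ maps $B(y,\rho)$ into $B(y,\rho/2)$. By the Koebe theorem,
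$$|G'|\geq c\Lambda^{-l}((f^n)^\times(z_n))^{-1}\quad\text{on }\overline B(y,\rho/2).$$

The maps $G$ are distinct branches of $f^{-M}$, where $M=n+m+l$, so their images are disjoint. By the Schwarz lemma they form a contracting iterated function system. Its limit set lies in $\overline B(y,\rho/2)$ and therefore misses $\E$. The forward orbit $X$ of the limit set is a hyperbolic set, and $f^M$ acts on the limit set as a full shift. Hence, if $Z_n(K,a)>0$,
$$MP\geq MP(X,t)\geq\log\sum_G\ \inf_{\overline B(y,\rho/2)}|G'|^t\geq\log Z_n(K,a)-lt\log\Lambda-C.$$
The upper limit in the lemma is thus at most $P+\ep(|P|+t\log\Lambda)/\log\lambda$. Now let $\ep\to0$.\qed

\begin{la}\label{lem2.5} Let $U$ be an open set meeting $\J$ such that $X=\overline U\cap\Jh$ contains no exceptional value. Then there is $a\in X$ with
$$\Lt_t^n(1_U)(a)\leq e^{nP}\quad\text{for all }n\geq1.$$\end{la}

{\bf Proof.}\ Suppose not; then $P<\infty$. For each $a\in X$ there are $n\geq1$, finitely many points $z_i\in U\cap f^{-n}(a)$ and numbers $0<b_i<((f^n)^\times(z_i))^{-t}$ with $\sum b_i>e^{nP}$. Choose disjoint closed disks $D_i\subset U\setminus\E$ about the $z_i$ on which $f^n$ is defined and $((f^n)^\times)^{-t}>b_i$. Since $f^n$ is open, every point in some neighborhood of $a$ has a preimage in each $D_i$. This is true even if some $z_i$ is critical.

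Finitely many of these neighborhoods cover $X$. Let $N$ be the largest of the corresponding integers $n$, and choose $p>P$ such that $\sum b_i\geq e^{np}$ for each of them. Let $K$ be the intersection of $\J$ with the union of the corresponding sets $f^j(D_i)$, $0\leq j<n$. It is compact, and it misses $\E$ because $\E$ is backward invariant. For every $x\in X$ we now have an integer $1\leq n\leq N$, points $x_i\in X$ and numbers $b_i$ with $\sum b_i\geq e^{np}$ such that
\begin{equation}\label{2.5}Z_j(K,x)\geq\sum_ib_iZ_{j-n}(K,x_i)\quad\text{for all }j\in\mathbb Z.\end{equation}

Put $\Sigma_k(x)=\sum_{j=k}^{k+N-1}e^{-jp}Z_j(K,x)$. For $-N<k\leq0$ the term $j=0$ gives $\Sigma_k(x)\geq1$. For $k\geq1$, (\ref{2.5}) gives
$$\Sigma_k(x)\geq e^{-np}\sum_ib_i\Sigma_{k-n}(x_i).$$
By induction, $\Sigma_k(x)\geq1$ for all $k\geq1$ and all $x\in X$. Thus $\limsup\frac1j\log Z_j(K,x)\geq p>P$ for every $x\in X$. This contradicts Lemma \ref{lem2.4} with $V=U$.\qed

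\begin{la}\label{lem2.6} Let $f$ be of logarithmic type and let $E=\E\cap\Jh\neq\emptyset$. For every $\gamma>0$ and all sufficiently small $\eta>0$, each $w$ with $0<d_\infty(w,E)\leq\eta$ has a preimage $w'$ such that $f^\times(w')\leq\gamma$ and $d_\infty(w',E)\geq2d_\infty(w,E)$.\end{la}

{\bf Proof.}\ Let $b\in E$ and let $M$ be a rotation of the sphere with $M(0)=b$. There are $r>0$ and a univalent map $\psi:\{{\rm Re}\,\zeta>0\}\to\C$ such that $f(\psi(\zeta))=M(re^{-\zeta})$ and $\psi(\zeta)\to\infty$ as ${\rm Re}\,\zeta\to\infty$. For $w\neq b$ near $b$ write $w=M(re^{-\zeta})$ with $\zeta=x+iy$ and $|y|\leq\pi$, and put $w'=\psi(\zeta)$. The Koebe theorem gives $|\psi(\zeta)|\leq Cx^2$ and $|\psi'(\zeta)|\geq cx^{-3}$. Hence, for large $x$,
$$f^\times(w')\leq Cx^7e^{-x},\qquad d_\infty(w',E)\geq cx^{-2},\qquad d_\infty(w,E)\leq Ce^{-x}.$$
The lemma follows.\qed

\medskip
{\bf Proof of Theorem \ref{thm2.2}.}\ Statement (1) is Lemma \ref{lem2.2}.

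To prove (2) we may assume $P<\infty$. Suppose first that $\overline U\cap\Jh\cap\E=\emptyset$, and let $a_0$ be given by Lemma \ref{lem2.5}. For large $n$ the set $f^{-n}(a_0)$ is infinite. A forward orbit meets it in a finite set, since an orbit which meets it twice is finite. So we can choose $a_1\in f^{-n}(a_0)$ outside the forward orbits of the exceptional values. The backward orbit $T$ of $a_1$ lies in $\J\setminus\E$ and is dense in $\J$. If $a\in T$ and $f^k(a)=a_0$, then
$$\Lt_t^n(1_U)(a)\leq((f^k)^\times(a))^t\Lt_t^{n+k}(1_U)(a_0)\leq C_ae^{nP}.$$

In the remaining case $f$ is of logarithmic type, $E\neq\emptyset$, and it suffices to treat $U=\Ch$. Choose $\gamma$ with $\gamma^te^P\leq1/2$ and a small $\eta$ as in Lemma \ref{lem2.6}. Let $T$ be the set just constructed for $U'=\{z:d_\infty(z,E)>\eta\}$. Let $a\in T$ and $z\in f^{-n}(a)$. Applying Lemma \ref{lem2.6} repeatedly, we find $k\geq0$ and $w\in U'$ with $f^k(w)=z$ and $(f^k)^\times(w)\leq\gamma^k$. The pair $(k,w)$ determines $z$, so
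$$\Lt_t^n(1)(a)\leq\sum_{k\geq0}\gamma^{kt}\Lt_t^{n+k}(1_{U'})(a)\leq2C_ae^{nP}.$$
This proves (2).

Let $h=\dH(\J^r)$. By (1) and (\ref{2.2}), $s_a(f,U)\geq h$ for all $a\notin\E$. At the points given by (2) for $t=h$ we have $P_a(f,h,U)\leq0$. This proves (3).

Finally, let $a\in\J\setminus\mathcal P(f)$, so that $a\notin\E$. All branches of all $f^{-n}$ are defined on a small disk about $a$. We may assume that this disk misses some periodic cycle with at least two points. The branches then omit this cycle and $\infty$. So on a smaller disk they are equicontinuous, and they have uniformly bounded distortion in the sphere metric by the spherical Koebe theorem \cite{BKZ}. Let $U'$ be an admissible neighborhood of $\overline U$. For all $b$ near $a$ and all $n$,
$$\Lt_t^n(1_U)(a)\leq C\Lt_t^n(1_{U'})(b).$$
Choosing $b$ as in (2), and using (1) and (\ref{2.2}), we obtain (4).\qed

\medskip
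The points in (2) may depend on $t$. This does not affect (3), but it leaves the following open when $\J\subset\mathcal P(f)$.

\begin{que} Is there always a point $a\in\J\setminus\E$ with $P_a(f,t,U)=\Ph(f,t)$ for all $t>0$?\end{que}

\section{Functions with Large Poincar\'e Exponents}

We now show that (\ref{1.2}) cannot be strengthened in either of the two obvious ways. The first two theorems show that the set $U$ is needed. The function in the first is hyperbolic with respect to the Euclidean metric in the sense of \cite{Zh}.

\begin{thm}\label{thm3.1} For every $t_0\in(1,2)$ there is a transcendental entire function $f$ with ${\rm dist}(\mathcal P(f),\J)>0$ and $|f'|\geq2$ on $\J$ such that $\dH(\J^r)\leq t_0$, while $P_a(f,t)=\infty$ for all $a\in\C$ and $0<t<2$.\end{thm}

\begin{thm}\label{thm3.2} There is a function $f\in\mathcal B$ with $\E=\{0\}$ and $\J\not\subset\mathcal P(f)$ such that $\dH(\J^r)\leq3/2$, while $P_a(f,t)=\infty$ for all $a\neq0$ and $0<t<14/9$.\end{thm}

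The third shows that the minimum is needed. Recall that $0<\dH(\J^r)\leq2$.

\begin{thm}\label{thm3.3} There is a function $f\in\mathcal B$ with $\E\cap\Jh=\emptyset$ such that, for all $a\in\Jh$ outside a set of Hausdorff dimension zero, $P_a(f,t,U)=\infty$ for all $t>0$ and all open sets $U$ meeting $\J$.\end{thm}

All three constructions rest on the next lemma. High powers of lemniscate polynomials are used in a similar way in \cite{LY}, and a version of Runge's theorem with control of critical values is given in \cite{BL}. The annular structure of the first example is like that of Bishop's function in \cite{Bi}.

\begin{la}\label{lem3.1} Let $L$ be a finite union of disjoint closed disks with $0\in L$, and let $L^+$ be an open neighborhood of $L$. Let $G$ be holomorphic near $L$ and let $A\subset\C\setminus G(\partial L)$ be compact. For every $t>1$ and $\eta>0$ there is a polynomial $g$ with $g(0)=G(0)$ and $g'(0)=G'(0)$ such that

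(i) $|g-G|+|g'-G'|<\eta$ on $L$;

(ii) $|g|>1/\eta$ outside $L^+$;

(iii) $\sum_{z\notin L,\,g(z)=w}|g'(z)|^{-t}<\eta$ for every $w\in A$.

In particular, no critical point of $g$ outside $L$ is mapped into $A$.\end{la}

{\bf Proof.}\ Shrink $L^+$ to a union of disks with disjoint closures such that $G$ is holomorphic near $\overline{L^+}$ and ${\rm dist}(G(L^+\setminus L),A)\geq2c_0>0$. By Runge's theorem there is a polynomial $p$ with $|p-G|+|p'-G'|<\min\{c_0,\eta/2\}$ on $L^+$. After a small linear correction, $p$ and $G$ have the same value and derivative at $0$. Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ra} gives a polynomial $q$ with
$$\max_L|q|<1<\min_{\C\setminus L^+}|q|.$$
Replacing $q$ by $\theta zq^M$, with $M$ large and a suitable $\theta$ near $1$, we may assume that $q(0)=0$ and that $q$ has no critical value of modulus $1$.

Put $g=p+q^N$. For large $N$, (i) and (ii) hold, and every $z\notin L$ with $g(z)\in A$ lies in $L^+$. At such a point $c_0\leq|q(z)|^N\leq C$. So $|q(z)|$ is close to $1$ and $|q'(z)/q(z)|\geq c$, with $c$ independent of $N$. Hence $|g'(z)|\geq cc_0N-C$. The equation $g(z)=w$ has at most $N\deg q$ solutions, so the sum in (iii) is $O(N^{1-t})$.\qed

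\medskip
We make two remarks on the constructions.

(1) Finitely many closed disks with radii $\rho_j$, where $\sum\rho_j^2\leq R^2/100$, can be placed disjointly in $\{2R<|z|<3R\}$. Place them in order of decreasing size. The possible centers fill an area at least $4\pi R^2$, of which at most $4\pi\sum\rho_j^2$ is excluded by earlier disks.

(2) We shall construct polynomials $g_k$ such that $g_{k+1}$ is as close as we wish to $g_k$ on a closed disk, and these disks exhaust $\C$. The properties we carry to the limit are stable: they hold for all entire functions close enough to $g_k$ on that disk. So we can arrange that the $g_k$ converge to an entire function with all these properties. An inequality such as (iii), restricted to a bounded open set whose boundary is mapped outside $A$, is stable by Rouch\'e's theorem and the compactness of $A$.

\medskip
{\bf Proof of Theorem \ref{thm3.1}.}\ We shall choose radii $R_1=1$ and $R_{k+1}\geq20R_k$. Put $Q_0=\overline B(0,1)$ and, for $k\geq1$,
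\begin{equation}\label{3.1}S_k=\{R_k<|z|<4R_k\},\qquad Q_k=\{4R_k\leq|z|\leq R_{k+1}\}.\end{equation}
Once $R_k$ is known, choose an integer $M_k$ such that
\begin{equation}\label{3.2}M_k\bigl(6\sqrt{M_k}(1+9R_k^2)\bigr)^{-(2-1/k)}\geq k.\end{equation}
Let $D_k$ be a union of $M_k$ disjoint closed disks of radius $R_k/(10\sqrt{M_k})$ in $\{2R_k<|z|<3R_k\}$. Set
$$\varphi_k=\prod_{l=2}^k\frac1{8M_l},\qquad A_k=\bigcup_{l=1}^{k+1}\{\tfrac23R_l\leq|w|\leq5R_l\}.$$
We construct an entire function $f$ such that, for all $k\geq1$:

(a) $|f|>6R_k$ on $Q_{k-1}$, and $|f|<R_{k+1}/2$ on $\overline B(0,R_k)$;

(b) on each disk of $D_k$, $f$ is univalent and $4\sqrt{M_k}<|f'|<6\sqrt{M_k}$, and the image contains $B(0,R_k/3)$ and lies in $B(0,R_k)$;

(c) $\sum_{z\in S_k\setminus D_k,\,f(z)=w}|f'(z)|^{-t_0}<\varphi_{k+1}/4$ for $w\in A_k$.

Start with $g_0\equiv7$. Suppose that $R_k$ and $g_{k-1}$ are given, with $|g_{k-1}|>6R_k$ on $Q_{k-1}$. Choose $R_{k+1}$ so that $|g_{k-1}|<R_{k+1}/2$ on $\overline B(0,R_k)$, and then choose $M_{k+1}$. Let $L=\overline B(0,R_k)\cup D_k$ and $L^+=B(0,4R_k)$. Let $G=g_{k-1}$ on $\overline B(0,R_k)$, and let $G$ map each disk of $D_k$ affinely onto $\overline B(0,R_k/2)$. Then $G(\partial L)$ lies in $\{|w|=R_k/2\}\cup\{6R_k<|w|<R_{k+1}/2\}$, which misses $A_k$. Lemma \ref{lem3.1}, with $\eta$ small, gives $g_k$ satisfying (a)--(c) for the index $k$ and $|g_k|>6R_{k+1}$ on $Q_k$. Let $f$ be the limit. It is transcendental by (b).

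By (a), $f(Q_{k-1})\subset\{6R_k<|w|<R_{k+1}/2\}\subset{\rm int}\,Q_k$. So $Q=\bigcup Q_k$ lies in $\mathcal F_f$ and $\J\subset\bigcup S_k$. Let $A=\bigcup A_k$. Then $\C\setminus A\subset Q$ and $f(Q)\cap A=\emptyset$. If $z\in S_k$ and $f(z)\in A$, then $f(z)\in A_k$ by (a). Hence (b) and (c) show that $f$ has no critical value in $A$ and that $|f'|\geq2$ on $\J$. By (a) there is no finite asymptotic value. Therefore $\mathcal P(f)$ lies in the closure of $\C\setminus A$, whose distance from $\J$ is at least $1/3$.

Define $\varphi=\varphi_k$ on $S_k$. A point $w\in\J\cap S_l$ has preimages in $D_k$ only for $k>l$, and in $S_k\setminus D_k$ only for $k\geq l-1$. Thus
$$\sum_{f(z)=w}\frac{\varphi(z)}{|f'(z)|^{t_0}}\leq\sum_{k>l}M_k\varphi_k+\sum_{k\geq l-1}\frac{\varphi_{k+1}}4\leq\frac{\varphi_l}7+\frac{2\varphi_l}7<\frac{\varphi(w)}2.$$
Iterating, we get $\Lt_{t_0}^n(1_{S_1})(a)\leq C_a2^{-n}$ for $a\in\J$. The set $S_1$ meets $\J$, since by (b) for large $k$ there are points of $D_k$ with any given image and, by (a) and (b), $g_1$ and $f$ take both values in $B(0,1/3)$ and values in $Q_2$ on $S_1$, whose orbits cannot all lie in one normal family: otherwise $\overline B(0,R_2)$ would lie in $\mathcal F_f$, hence so would each image $f^n(\overline B(0,R_2))$, and these images contain $\overline B(0,R_{n+2})$ by the minimum modulus bound in (a) and the zeros given by (b). Lemma \ref{lem2.2} and (\ref{2.2}) now give $\dH(\J^r)\leq t_0$.

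On the other hand, (b) and (\ref{3.2}) give $\Lt_t(1)(a)\geq k$ whenever $|a|<R_k/3$ and $t\leq2-1/k$. So $\Lt_t(1)(a)=\infty$ for all $a\in\C$ and $t<2$. Every $a\in\C$ has preimages, so the same holds for $\Lt_t^n(1)(a)$.\qed

\medskip
{\bf Proof of Theorem \ref{thm3.2}.}\ We take $f=1/g$ with $g$ entire, so that $f^\times=g^\times$. We shall choose integers $R_1=10^{10}$ and $R_{k+1}>10^4R_k$. For $k\geq1$ define $S_k$ and $Q_k$ by (\ref{3.1}), and let $D_k$ be a union of $R_k^7$ disjoint closed disks of radius $R_k^{-3}$ in $\{2R_k<|z|<3R_k\}$. Put
$$V=\overline B(0,\tfrac14),\quad D_0=\overline B(2,\tfrac1{100}),\quad L_0^+=B(0,\tfrac12)\cup B(2,\tfrac12),$$
$S_0=L_0^+\setminus V$ and $Q_0=\overline B(0,R_1)\setminus L_0^+$. Further, let $T_l=\{\frac13\leq\sqrt{R_l}|w|\leq2\}$ and
$$T=\{0,\infty\}\cup\{|w|\geq R_1\}\cup\overline{S_0}\cup\bigcup_{l\geq1}T_l,\qquad A_k=\Bigl\{\frac1w:w\in T,\ |w|\geq\frac1{3\sqrt{R_{k+1}}}\Bigr\}.$$
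We require the following.

(a) $g(z)=z^2u(z)$ with $|u-1|+|u'|<1/100$ on $V$.

(b) On $D_0$, $f$ is univalent and has a pole, $|f|>15$ and $f^\times>10$. On each disk of $D_k$, $k\geq1$, $f$ is univalent and $R_k^5/3<f^\times<5R_k^5$, and the image contains $B(2,\frac12)$ and lies in $B(2,\frac32)$.

(c) For $k\geq0$, $|g|>10\sqrt{R_{k+1}}$ on $Q_k$ and $|g|<\sqrt{R_{k+2}}/10$ on $\overline B(0,R_{k+1})$.

(d) For $k\geq0$ and $v\in A_k$, $\sum_{z\in S_k\setminus D_k,\,g(z)=v}g^\times(z)^{-3/2}<1/R_{k+1}$.

To get $g_0$, apply Lemma \ref{lem3.1} with $L=V\cup D_0$, $L^+=L_0^+$ and $A=A_0$, where $G=z^2$ on $V$ and $G=25(z-2)/4$ on $D_0$. Here $1/G(\partial L)=\{|w|=16\}$ misses $T$. Given $g_{k-1}$, choose $R_{k+1}$ so that $|g_{k-1}|<\sqrt{R_{k+1}}/10$ on $\overline B(0,R_k)$. Take $L=\overline B(0,R_k)\cup D_k$ and $L^+=B(0,4R_k)$. Let $G=g_{k-1}$ on the first disk, and let $1/G$ map each disk of $D_k$ affinely onto $\overline B(2,1)$. Then $1/G(\partial L)$ lies in
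$$\partial B(2,1)\cup\{10/\sqrt{R_{k+1}}<|w|<1/(10\sqrt{R_k})\},$$
so $G(\partial L)$ misses $A_k$, and Lemma \ref{lem3.1} gives $g_k$. Every $g_k$ has a double zero at $0$, and the limit $g$ satisfies (a)--(d). By (b), $f$ is transcendental.

By (a), $f$ is at most two-to-one on $V$, where $|f|>15$ and $|z|\leq f^\times(z)\leq3|z|$. Moreover, $f$ maps $V\setminus(\{0\}\cup\bigcup T_l)$ into $\bigcup{\rm int}\,Q_l$. By (c) and (a), $f(Q_k)\subset V\setminus T$ and $f^2(Q_k)\subset{\rm int}\,Q_{k+1}$. Since $\C\setminus T\subset V\cup Q_0$, the set $\Omega=\bigcup Q_k\cup(\C\setminus T)$ is forward invariant and lies in $\mathcal F_f$. It misses $B(2,\frac12)$.

If $z\in S_k$ and $f(z)\in T$, then $g(z)\in A_k$ by (c). So (a)--(d) show that all finite critical values of $f$ lie in the bounded set $\C\setminus T$. By (c), the only asymptotic value is the omitted value $0$. Hence $f\in\mathcal B$, $\E=\{0\}$ and $\mathcal P(f)\subset\overline\Omega$. The pole in $D_0$ belongs to $\J\setminus\mathcal P(f)$.

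Put $\varphi=(f^\times)^{3/2}/10$ on $V$ and $\varphi=1$ elsewhere, so that $\varphi\leq1$. For $w\in\J\setminus V$ we add the contributions of $V$, $D_0$, the other $D_k$ and the sets $S_k\setminus D_k$:
$$\Lt_{3/2}(\varphi)(w)\leq\frac2{10}+10^{-3/2}+\sum_{k\geq1}R_k^7\Bigl(\frac3{R_k^5}\Bigr)^{3/2}+\sum_{k\geq0}\frac1{R_{k+1}}<\frac12.$$
A point $w\in\J\cap V$ other than $0$ lies in some $T_l$. Its preimages lie in the sets $S_k\setminus D_k$ with $k\geq l-1$, so
$$\Lt_{3/2}(\varphi)(w)\leq2/R_l\leq(3\sqrt{R_l})^{-3/2}/20\leq\varphi(w)/2.$$
Thus $\Lt_{3/2}^n(1_{B(2,1/2)})(a)\leq2^{-n}$ for $a\in\J\setminus\{0\}$. Lemma \ref{lem2.2} and (\ref{2.2}) give $\dH(\J^r)\leq3/2$.

Finally, each $b\in B(2,\frac12)$ has $R_k^7$ preimages in $D_k$. Each of these has a preimage in $V$ at which $f^\times\leq3R_k^{-1/2}$. Hence $\Lt_t^2(1)(b)\geq R_k^7(15R_k^{9/2})^{-t}$ for all $k$, and $\Lt_t^2(1)(b)=\infty$ for $t<14/9$. By Lemma \ref{lem2.1}, $\Lt_t^n(1)(a)=\infty$ for every $a\neq0$ and all large $n$.\qed

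\medskip
{\bf Proof of Theorem \ref{thm3.3}.}\ Write $\mathbb D=B(0,1)$ and $D=B(3,1)$. Call a polynomial $g$ of degree at least two good if:

($\alpha$) $|g|>2$ on $\overline{\mathbb D}\cup\partial D$, and $g$ has a zero in $D$;

($\beta$) every critical value of $F=1/g$ lies in $B(0,10)$, and its orbit under $F$ reaches $\mathbb D$ without passing through $\infty$.

\noindent The polynomial $g_1=z^2-9$ is good. If $g$ is good, then $F$ is a hyperbolic rational function whose Fatou set consists of the points that eventually enter $\mathbb D$. Its post-critical set is bounded. Its Julia set $\mathcal J_F$ meets $D$, since $F(D)\supset\Ch\setminus\mathbb D$. By the theory of hyperbolic rational functions \cite{Su,PU}, there are $s_0\in(1,2)$ with $s_0>\dH(\mathcal J_F)$ and $\beta>0$ such that
\begin{equation}\label{3.3}\sum_{F^n(\xi)=\infty}((F^n)^\times(\xi))^{-s}\leq Ce^{-\beta n}\qquad(n\geq1,\ s_0\leq s\leq2).\end{equation}

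Suppose that $g=g_k$ is good and has degree $d$. Fix $\tau>0$ so small that $\tau\log d\leq1/(2k)$ and $s:=2-\beta\tau/2\geq s_0$. Fix an integer $m$ with $1-1/m>s/2$. Let $R=R_k$ be large, in particular larger than $5R_{k-1}$ if $k>1$. The constants below do not depend on $R$. Put $\mathcal N=\{|z|\geq R\}\cup\{\infty\}$. Then $|g|>9$ on $\mathcal N$, and the post-critical set of $F$ lies in $B(0,R)$.

{\it The covering.} Call a component of $F^{-n}(\mathcal N)$ which meets $\overline D$ a piece of depth $n$. It contains one preimage $\xi$ of $\infty$ and one preimage of $4R$ under $F^n$. By the Koebe theorem its diameter is at most $C/(R(F^n)^\times(\xi))$, which is at most $C/R$ by (\ref{3.3}). There are at most $2R^{1/(2k)}$ pieces of depth at most $\tau\log R$. For large $R$ they are covered by a union $W_k$ of open disks with $\sum{\rm diam}^{1/k}<2^{-k}$. By (\ref{3.3}), the deeper pieces satisfy
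$$\sum{\rm diam}^s\leq CR^{-s-\beta\tau}=CR^{-2-\beta\tau/2}.$$

Cover $\mathcal J_F\cap\overline D$ by finitely many open disks which meet it and satisfy $\sum{\rm diam}^s<R^{-3}$. We may center them at iterated preimages of $4R$, as these accumulate at every point of $\mathcal J_F$. The rest of $\overline D$ enters $\mathbb D$ in bounded time, so it meets only finitely many pieces. For each of these of depth greater than $\tau\log R$, add the disk centered at its preimage of $4R$ with radius twice its diameter. Altogether we get finitely many disks $B(c_j,\ep_j)\subset\{1<|z|<5\}$ with
$$\sum\ep_j^s\leq CR^{-2-\beta\tau/2}.$$
The $F$-orbits of the points of the compact set $H_k=\overline D\setminus(W_k\cup\bigcup B(c_j,\ep_j))$ stay in $B(0,R)$ and enter $\mathbb D$. Since $F(\mathcal N)\subset\mathbb D$, the orbit of each $c_j$ stays in $B(0,R)$ until it hits $4R$.

{\it The next polynomial.} Put $\rho_j=R^2\ep_j^{s/2}$. Then $\sum\rho_j^2=o(R^2)$, so there are disjoint disks $\Delta_j=\overline B(p_j,\rho_j)$ in $\{2R<|z|<3R\}$. Let $L=\overline B(0,R)\cup\bigcup\Delta_j$, and define $G=g$ on $\overline B(0,R)$ and
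$$G(z)=\frac1{c_j}+10\Bigl(\frac{z-p_j}{\rho_j}\Bigr)^m\quad\text{on }\Delta_j.$$
Then $|G|\geq9$ on $\partial L$. On the part of $\Delta_j$ where $|G-1/c_j|\leq2\ep_j$ we have, for large $R$,
\begin{equation}\label{3.4}G^\times\leq100m\,\ep_j^{1-1/m-s/2}<1/k.\end{equation}
Let $g_{k+1}$ be given by Lemma \ref{lem3.1} with $L^+=B(0,7R/2)$, $A=\overline B(0,4)$, $t=2$ and $\eta$ small.

This polynomial is good. Indeed, ($\alpha$) is stable. Critical points outside $L$ give critical values of $1/g_{k+1}$ in $B(0,\frac14)$. Those in $L$ give values close to a critical value of $F$ or to some $c_j$. The orbits of these values follow the corresponding $F$-orbits in $B(0,R)$ until they reach $\mathbb D$ or a neighborhood of $4R$, and this neighborhood is mapped into $\mathbb D$.

Note that $|1/z-1/c_j|<\ep_j$ for $z\in B(c_j,\ep_j)$. Using (\ref{3.4}) and Rouch\'e's theorem, we see that $f=1/g_{k+1}$ has the following stable properties:

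(a) $|f|<1/2$ on $\overline{\mathbb D}$ and on $\{|z|=4R_k\}$, and $f$ has poles in $D$ and in $\Delta_1$;

(b) every point of $H_k$ enters $\mathbb D$ under iteration of $f$;

(c) every point of $\bigcup B(c_j,\ep_j)$ has a preimage at which $f^\times<1/k$.

{\it The limit.} Let $f=1/\lim g_k$, with (a)--(c) valid for all $k$. By (a), $f$ is transcendental, $D$ meets $\J$, $\mathbb D\subset\mathcal F_f$, and all asymptotic values lie in $\mathbb D$. By Hurwitz's theorem all critical values lie in $\overline B(0,10)$. So $f\in\mathcal B$ and $\E\cap\Jh=\emptyset$.

The set $W=\bigcap_N\bigcup_{k\geq N}W_k$ has dimension zero, and hence so has $W^*=\bigcup_{n\geq0}f^n(W)$. If $z\in(\J\cap D)\setminus W$, then (b) and (c) show that $z$ has a preimage with $f^\times<1/k$ for every large $k$. So $\Lt_t(1)(z)=\infty$ for all $t>0$. Let $a\in\Jh\setminus W^*$. By Lemma \ref{lem2.1}, for all large $n$ there is $z\in D\cap f^{-n}(a)$, and $z\notin W$. Thus $\Lt_t^{n+1}(1)(a)=\infty$. Finally, Lemma \ref{lem2.1} with $A=\Jh$ gives $m'$ such that $\Lt_t^{n+m'}(1_U)(a)\geq c\Lt_t^n(1)(a)$ for all $n$. Therefore $P_a(f,t,U)=\infty$.\qed

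\end{document}
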